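\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dal}{\delta_{\mathrm{al}}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\bL}{\overline{L}}

\title{Detection Thresholds for a Single Record\\ in Shuffled Private Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the privacy of noisy stochastic gradient descent (DP-SGD) with shuffled batches, for arbitrary adaptive gradients in any dimension. The problem turns out to be one of sparse signal detection. If at least one record is left over in each epoch, the worst case is a data set in which all records but one are equal, and the exact privacy profile of an epoch is given by a one-dimensional recursion. The conjecture of Chua et al.\ that a certain non-adaptive attack is the worst case is false, but we prove that it is asymptotically correct, with or without leftover records. With $M$ epochs of $T$ batches and noise level $\sigma\gg(\log T)^{-1/2}$, the privacy profile is asymptotically that of a Gaussian shift of squared size $(e^{4/\sigma^2}-2e^{2/\sigma^2}+e^{1/\sigma^2})M/T$. For smaller noise there is a sharp phase transition, at exactly twice the noise level required by Poisson sampling. The proofs remove the dependence between batches by conditioning, and then use truncated likelihood ratios and a Higher Criticism statistic.
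\end{abstract}

\noindent\textit{AMS subject classifications:} 62G10, 62C20, 68P27.\\
\textit{Keywords:} Detection Boundary, Differential Privacy, Shuffling, Higher Criticism, Sparse Mixtures.

\section{Introduction}
Statistical models are routinely fitted to data about individuals, and differential privacy is the usual way to limit what a fitted model discloses about any one of them. The standard training algorithm, DP-SGD \citep{abadi}, sums clipped gradients over a small batch of records, adds Gaussian noise, and repeats. Much of its privacy comes from the fact that an observer does not know which batches contain a given record.

One line of research computes this effect under Poisson sampling, where every record joins every batch independently. There the worst case is known exactly \citep{zhu}, and so is its Gaussian limit \citep{bu}. Implementations usually do something else: they shuffle the data and cut it into batches of equal size. \citet{chua1,chua2} showed that this can be much less private. They obtained lower bounds from one explicit pair of distributions, conjectured that this pair is the worst case, and left a tight analysis of shuffling open. The difficulty is dependence. A record that enters a batch pushes another record into a different batch, and the other records are arbitrary.

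A separate line of research concerns the detection of rare signals in noise \citep{ingster,dj}. \citet{mms} carried this theory over to the dependent degrees of a random graph. They isolate the dependence by conditioning on the one edge that two degrees share, prove impossibility by truncating the likelihood ratio vertex by vertex, and attain the resulting boundary with Higher Criticism.

In this paper we use such a truncation and Higher Criticism to locate the small-noise threshold of shuffled DP-SGD. Our conditioning on the displaced record resembles theirs on the shared edge. Once that record is isolated, what remains is a sparse Gaussian mixture with at most one signal per epoch. This gives the exact privacy profile when a record is left over, and sharp asymptotics whether or not one is.

\subsection{Framework}
Fix a batch size $b\ge1$, a number of batches $T\ge2$ and a number of epochs $M\ge1$, and put $N=MT$. The data set consists of records $x_1,\dots,x_n$, where
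\[
n=Tb+r,\qquad 0\le r\le b .
\]
In each epoch the records are placed on $n$ positions by a fresh uniform permutation. The first $Tb$ positions form $T$ batches, and the last $r$ positions are \emph{idle}. Thus $r\ge1$ describes the common practice of dropping the last, possibly incomplete, batch. With $B_k$ the batch used at step $k$, the algorithm releases
\begin{equation}\label{eq:model}
Y_k=\sum_{i\in B_k}\psi_k(x_i;Y_1,\dots,Y_{k-1})+\sigma\xi_k,\qquad k=1,\dots,N .
\end{equation}
Here the $\xi_k$ are independent $\mathcal N(0,I_d)$ vectors and the queries $\psi_k$ are arbitrary measurable maps into the closed unit ball of $\R^d$. This is the adaptive batch linear query model of \citet{chua1,chua2}, who take $r=0$. It contains DP-SGD with gradients clipped to norm one.

Two data sets are neighbours if they differ in one entry, the \emph{target}, which equals $x$ in the first and $x'$ in the second. Under \emph{replacement} adjacency $x$ and $x'$ are arbitrary. Under \emph{zero-out} adjacency, used by Chua et al.\ and in our abstract, one of them is a null record on which all queries vanish. Let $P$ and $Q$ be the two laws of $(Y_1,\dots,Y_N)$. For $\eps\ge0$ and $\lambda=e^\eps$, define
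\[
H_\lambda(P,Q)=\sup_A\{P(A)-\lambda Q(A)\},\qquad \delta(\eps)=\sup H_\lambda(P,Q),
\]
where the second supremum is over dimensions, queries and ordered pairs of neighbours. The \emph{privacy profile} $\delta(\eps)$ is the least $\delta$ for which \eqref{eq:model} is always $(\eps,\delta)$-differentially private. In testing language, $\delta(0)\to0$ means that all tests of $Q$ against $P$ are asymptotically powerless, whatever the queries. If some queries admit an asymptotically powerful test, then $\delta(\eps)\to1$ for each fixed $\eps$.

\subsection{Background on privacy amplification by shuffling}
For $r=0$, $M=1$ and zero-out adjacency, \citet{chua1} conjectured that the worst case is the pair
\begin{equation}\label{eq:pair}
P_*=\frac1T\sum_{k=1}^T\mathcal N(2\e_k,\sigma^2I_T),\qquad Q_*=\frac1T\sum_{k=1}^T\mathcal N(\e_k,\sigma^2I_T),
\end{equation}
where the $\e_k$ are the coordinate vectors. Further lower bounds appear in \citet{chua2} for several epochs, and in \citet{ertan}, who show that noise of order $(\log T)^{-1/2}$ is needed for one epoch.

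General upper bounds for adaptive shuffling are due to \citet{erlingsson} and \citet{fmt}. They treat each step as an $(\eps_0,\delta_0)$-private randomizer, and the bound of the latter paper has an additive term of order $T\delta_0$. For Gaussian noise this forces $\eps_0\gtrsim\sigma^{-1}\sqrt{\log T}$, so the resulting $\eps$ is too large by a factor that diverges with $T$. The blanket method \citep{blanket,takagi} uses the pointwise infimum of the output densities, whose mass tends to zero as $d$ grows. \citet{han} obtain a guarantee for non-adaptive shuffling with Gaussian noise from bounds on permutation mixtures. Tight results are available for \emph{random allocation}, in which each record picks its batch independently of the others \citep{chua3,fs}. To our knowledge, no upper bound matching the lower bounds was known for \eqref{eq:model}, even to first order.

We borrow several devices from this literature. Generating a shuffle by swapping the target into a random position goes back to \citet{erlingsson}, and random replacement of a record was studied by \citet{checkin}. Writing $H_\lambda$ as the expected positive part of a sum is due to \citet{blanket}. Our additions are to send the displaced record to a position that is never read, to create such a position by enlarging the data set, and to bootstrap the resulting bound to the sharp constant.

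\subsection*{Notation}
We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bPhi=1-\Phi$, and $Z$ for a standard normal variable or vector. The Euclidean norm is $|\cdot|$, the $L^p$ norm is $\|\cdot\|_p$, and $\e$ is a unit vector. Limits are as $T\to\infty$, and all other parameters may depend on $T$. We set
\[
\Lambda(u)=e^{\langle u,Z\rangle-|u|^2/2},\qquad
G(\mu,\eps)=\E\big(e^{\mu Z-\mu^2/2}-e^\eps\big)_+,\qquad
\Psi(s,t)=\E(sZ-t)_+ .
\]
Thus $G(\mu,\cdot)$ is the profile of the pair $(\mathcal N(\mu,1),\mathcal N(0,1))$, which defines $\mu$-Gaussian differential privacy \citep{drs}.

\section{Tests}\label{sec:tests}
All our tests use a data set whose non-target records are equal. Let the $k$th query take the value $h_k$ on these records, $g_k$ on $x$ and $g_k'$ on $x'$, and put
\[
Z_k=\frac{Y_k-bh_k}{\sigma},\qquad u_k=\frac{g_k-h_k}{\sigma},\qquad v_k=\frac{g'_k-h_k}{\sigma}.
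\]
Let $\cG_{\mathrm{rep}}$ be the set of all triples $(g,g',h)$ of points of the unit ball, and let $\cG_+$ and $\cG_-$ be its subsets with $g'=0$ and $g=0$ respectively. A \emph{strategy} chooses $(g_k,g_k',h_k)\in\cG$ as a measurable function of $Z_1,\dots,Z_{k-1}$. Here $\cG=\cG_{\mathrm{rep}}$ under replacement adjacency. Under zero-out adjacency $\cG$ is $\cG_+$ or $\cG_-$, the same at all steps.

In each epoch the target selects at most one step, each with probability $w=b/n\in[1/(T+1),1/T]$. Given the selections and the past, $Z_k$ is standard normal, except that at a selected step it has mean $u_k$ under $P$ and $v_k$ under $Q$. Let $R$ be the law under which all $Z_k$ are independent standard normals, and let $\Lambda_k(u)$ be $\Lambda(u)$ evaluated at $Z_k$. Then $P$ and $Q$ have densities $L^u$ and $L^v$ with respect to $R$, where
\begin{equation}\label{eq:L}
L^u=\prod_{j=1}^M\Big(1+w\sum_{k\text{ in epoch }j}\big(\Lambda_k(u_k)-1\big)\Big).
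\end{equation}
Expectations of such quantities are always under $R$. The \emph{antipodal strategy} is the constant choice $(\e,0,-\e)$ under zero-out adjacency, which gives \eqref{eq:pair} when $r=0$ and $M=1$, and $(\e,-\e,-\e)$ under replacement adjacency.

\begin{description}
\item[Likelihood Ratio Test:] This test rejects $Q$ when $L^u>\lambda L^v$. It attains $H_\lambda(P,Q)=\E(L^u-\lambda L^v)_+$. For one epoch,
\begin{equation}\label{eq:X}
L^u-\lambda L^v=1-\lambda+w\sum_{k=1}^TX_k,\qquad X_k=\Lambda_k(u_k)-1-\lambda\big(\Lambda_k(v_k)-1\big),
\end{equation}
and the $X_k$ are martingale differences under $R$.

\item[Higher Criticism Test:] For $d=1$, this test rejects for large values of $HC(t)=\sum_{k=1}^N(\mathbf 1\{Z_k>t\}-\bPhi(t))$. Since $\sigma$, $T$ and $M$ are known, one level $t$ is enough.

\item[Maximum Test:] For $d=1$, this test rejects when $\max_kZ_k>\sqrt{2\log N}$.
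\end{description}

\section{Main Results}
We give the non-asymptotic results first, and then divide the asymptotic ones according to the noise level. Take $d=2$ and define $V_0(s)=s_+$ and
\begin{equation}\label{eq:bellman}
V_{j+1}(s)=\max_{(g,g',h)\in\cG}\E\,V_j\Big(s+w\Big[\Lambda\Big(\frac{g-h}\sigma\Big)-\lambda\Lambda\Big(\frac{g'-h}\sigma\Big)+\lambda-1\Big]\Big),\qquad s\in\R .
\end{equation}
Let $\mathsf V(\eps)=V_T(1-\lambda)$. Under zero-out adjacency we take the larger of the two values given by $\cG_+$ and $\cG_-$.

\begin{theorem}\label{thm:exact}
Let $\sigma>0$ and $\eps\ge0$, and consider either adjacency.
\begin{enumerate}[label=\textbf{\roman*}.]
\item For every $r$ we have $\delta(\eps)\ge\sup\E(L^u-\lambda L^v)_+$, the supremum being over strategies. For $M=1$ this supremum equals $\mathsf V(\eps)$ and is attained with $d=2$.
\item If $r\ge1$, then $\delta(\eps)=\sup\E(L^u-\lambda L^v)_+$ for every $M$. In particular, $\delta(\eps)=\mathsf V(\eps)$ for $M=1$.
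\end{enumerate}
\end{theorem}

Our next result disproves the conjecture of \citet{chua1}, and supplies an upper bound that does not need an idle position. For independent scalar standard normals $Z_k$, put
\[
\bL_\Delta=\prod_{j=1}^M\Big(\frac1T\sum_{k\text{ in epoch }j}e^{\Delta Z_k-\Delta^2/2}\Big),\qquad
\dal(\eps)=\max\big\{\E(\bL_{2/\sigma}-\lambda)_+,\ \E(1-\lambda\bL_{2/\sigma})_+\big\}.
\]
This is the profile of random allocation at noise level $\sigma/2$.

\begin{theorem}\label{thm:compare}
Let $\sigma>0$ and $\eps\ge0$.
\begin{enumerate}[label=\textbf{\roman*}.]
\item Let $r=0$ and $M=1$. For every $T\ge2$ there is a strategy in $\cG_+$ with $d=1$ for which $H_\lambda(P,Q)>H_\lambda(P_*,Q_*)$.
\item For all $r$, $T$ and $M$, and either adjacency, $\delta(2\eps)\le(1+e^\eps)\,\dal(\eps)$.
\end{enumerate}
\end{theorem}

The conjecture is nevertheless true to first order when the noise is not too small. Define
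\[
I(\sigma)=\begin{cases}e^{4/\sigma^2}-2e^{2/\sigma^2}+e^{1/\sigma^2},&\text{zero-out adjacency},\\ e^{4/\sigma^2}-1,&\text{replacement adjacency}.\end{cases}
\]

\begin{theorem}\label{thm:gauss}
Suppose $\sigma^2\log T\to\infty$ and $\log M=O(\log T)$, let $0\le r\le b$ be arbitrary, and let
\[
\mu=\sqrt{I(\sigma)M/T}.
\]
Fix $\eta\in(0,1)$ and $K>0$. For all large $T$ the following hold simultaneously for all $\eps\ge0$.
\begin{enumerate}[label=\textbf{\roman*}.]
\item The Likelihood Ratio Test with the antipodal strategy gives $\delta(\eps)\ge G((1-\eta)\mu,\eps)-T^{-K}$.
\item We have $\delta(\eps)\le G((1+\eta)\mu,\eps)+T^{-K}$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\sigma$ is fixed and $M/T\to\tau\in(0,\infty)$, then $\delta(\eps)\to G(\sqrt{\tau I(\sigma)},\eps)$. For Poisson sampling at rate $1/T$ the same limit holds with $e^{1/\sigma^2}-1$ in place of the zero-out value of $I(\sigma)$ \citep{bu}. Shuffling therefore multiplies $\mu$ by about $4.98$, $1.58$ and $1.13$ at $\sigma=1$, $2$ and $4$, and the factor tends to one as $\sigma\to\infty$. Since the additive error is below every power of $T$, the theorem also covers a single epoch and polynomially small $\delta$.
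\end{remark}

When $\sigma^2$ is of order $1/\log T$, the constant $I(\sigma)$ can be dominated by rare events, and it no longer determines the threshold in general. Let $\rho^*$ be the boundary of \citet{ingster} and \citet{dj},
\[
\rho^*(\alpha)=\begin{cases}\alpha-\frac12,&\frac12<\alpha<\frac34,\\ (1-\sqrt{1-\alpha})^2,&\frac34\le\alpha\le1.\end{cases}
\]

\begin{theorem}\label{thm:sparse}
Suppose $\log T/\log N\to\alpha\in(1/2,1]$, let $0\le r\le b$ be arbitrary, consider either adjacency, and let
\[
\sigma_*=\sqrt{\frac{2}{\rho^*(\alpha)\log N}} .
\]
\begin{enumerate}[label=\textbf{\roman*}.]
\item If $\limsup\sigma/\sigma_*<1$, then $\delta(\eps)\to1$ for every fixed $\eps$.
\item If $\liminf\sigma/\sigma_*>1$, then $\delta(0)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For one epoch the threshold is $\sigma_*=\sqrt{2/\log T}$. Under Poisson sampling and zero-out adjacency, the worst case consists of $N$ independent draws from $(1-T^{-1})\mathcal N(0,1)+T^{-1}\mathcal N(1/\sigma,1)$, tested against pure noise. By \citet{ingster} and \citet{dj}, its threshold for $\alpha\in(1/2,1)$ is $\sigma_*/2$. In this regime shuffling thus costs exactly a factor of two in the noise level.
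\end{remark}

\section{Discussion}
We have determined the privacy of shuffled DP-SGD exactly when a record is left over, and asymptotically for all $r$. One finite-sample question remains. When $r=0$, we do not know whether unequal non-target records can do strictly better than $\mathsf V(\eps)$. In that case our non-asymptotic results are the lower bound in Theorem~\ref{thm:exact} and the upper bound in Theorem~\ref{thm:compare}. A user who wants an exact guarantee can skip the last batch of each epoch, which is the case $r=b$.

Theorem~\ref{thm:gauss} needs $T$ to be large compared with powers of $e^{1/\sigma^2}$. For small $\sigma$ one should use \eqref{eq:bellman} or Theorem~\ref{thm:compare} instead. We have not studied the numerical solution of \eqref{eq:bellman}. Finally, our upper bounds hold for every loss function, while the lower bounds concern the query model \eqref{eq:model}, in which all steps are released. A particular loss, or the release of the last iterate alone, may be more private.

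\section{Proofs of main results}
\subsection{Some properties of lognormal mixtures}
We collect four lemmas, whose proofs are in the Appendix. The first is essentially the known domination result for random allocation \citep{chua3,fs}.

\begin{lemma}\label{lem:convex}
Let $0\le w\le1/T$, and let $u_k$ be measurable functions of $Z_1,\dots,Z_{k-1}$ with $|u_k|\le\Delta$. Then $\E\varphi(L^u)\le\E\varphi(\bL_\Delta)$ for every convex Lipschitz function $\varphi$.
\end{lemma}

\begin{lemma}\label{lem:moments}
Let $(g,g',h)\in\cG$, $u=(g-h)/\sigma$, $v=(g'-h)/\sigma$ and $\theta=\min(1,1/\sigma)$.
\begin{enumerate}[label=(\alph*)]
\item $\E(\Lambda(u)-\Lambda(v))^2\le I(\sigma)$, with equality for the antipodal triple.
\item $\theta^2\le I(\sigma)$, and both $\Lambda(u)$ and $\Lambda(v)$ have variance at most $4I(\sigma)$.
\item If $\sigma^2\log T\to\infty$, then $\sup_{|z|\le2/\sigma}\|\Lambda(z)-1\|_p\le\theta T^{o(1)}$ for each fixed $p\ge2$.
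\end{enumerate}
\end{lemma}

From now on $O(T^{-\infty})$ denotes a quantity that is $O(T^{-K})$ for every fixed $K$, uniformly in $\eps$, $t$, the data and the queries.

\begin{lemma}\label{lem:mart}
Fix $\eta\in(0,1)$ and let $0<s\le1$. Let $D_1,\dots,D_T$ be martingale differences with $\max_k\|D_k\|_p\le sT^{-1/2+o(1)}$ for each fixed $p$, and let $t\in\R$.
\begin{enumerate}[label=(\alph*)]
\item If all conditional variances are at most $s^2/T$, then $\E(\sum_kD_k-t)_+\le\Psi((1+\eta)s,t)+O(T^{-\infty})$.
\item If they are all at least $s^2/T$, then $\E(\sum_kD_k-t)_+\ge\Psi((1-\eta)s,t)-O(T^{-\infty})$.
\end{enumerate}
The errors depend only on $\eta$ and on the $o(1)$ terms in the hypothesis.
\end{lemma}

\begin{lemma}\label{lem:psi}
\begin{enumerate}[label=(\alph*)]
\item If $t\ge0$, $s>0$ and $0\le c\le s$, then $\Psi(s,t-c)\le\Psi(s+4c,t)$.
\item Fix $\eta\in(0,1)$. If $0<s\le T^{-1/3}$, $\eps\ge0$ and $t=e^\eps-1$, then
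\[
\Psi((1-\eta)s,t)-O(T^{-\infty})\le G(s,\eps)\le\Psi((1+\eta)s,t)+O(T^{-\infty}).
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:exact}}
We begin with the lemma that removes the dependence. It does not use the restriction $r\le b$.

\begin{lemma}\label{lem:decouple}
Suppose $r\ge1$, and fix queries and neighbouring data sets. There is a random variable $S$, with the same law under both data sets, such that the following holds given $S$. After a bijective change of variables $(Y_k)\mapsto(Z_k)$, the two laws of the output have densities $L^u$ and $L^v$ with respect to $R$, for some strategy and with $w=b/n$.
\end{lemma}

\begin{proof}
Mark one idle position $*$. Generate the permutation of each epoch independently, as follows.
\begin{enumerate}[label=(\arabic*)]
\item Place the $n-1$ non-target records uniformly on the positions other than $*$. Independently draw $\iota$ uniformly from $\{1,\dots,b\}$.
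\item Independently select one batch, each with probability $b/n$, or no batch, with probability $r/n$. Let $J$ be the $\iota$th position of the selected batch, or a uniform idle position if none is selected.
\item Put the target at $J$, and move the record that was there, if any, to $*$.
\end{enumerate}
The position $J$ is uniform and independent of the placement in (1). Given $J$, step (3) is a bijection from placements to permutations with the target at $J$. Hence the permutation is uniform.

Let $S$ be the outcome of (1) in all epochs, and condition on it. Let $m_k$ be the sum of $\psi_k$ over the batch of step $k$ as it stands after (1). Let $h_k$ be the value of $\psi_k$ at the $\iota$th record of that batch, and let $g_k,g_k'$ be its values at $x,x'$. These are functions of $Y_1,\dots,Y_{k-1}$. Therefore $Z_k=(Y_k-m_k)/\sigma$ defines a bimeasurable bijection, and $(g_k,g'_k,h_k)$ is a strategy.

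The position $*$ is never read, so step (3) changes no batch other than the selected one. Given the selections and the past, $Z_k$ is thus standard normal at an unselected step. At a selected step it is shifted by $u_k$ under the first data set and by $v_k$ under the second. Averaging over the selections gives \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} i]
Every strategy is realized by the data sets of Section~\ref{sec:tests}, which gives the inequality. Now let $M=1$. The law of $(\Lambda(u),\Lambda(v))$ depends only on the distances between $g$, $g'$ and $h$. These three points lie in a planar section of the ball, which is a disc of radius at most one. In the zero-out case it is the unit disc centred at the origin. Hence no dimension gives a larger maximum in \eqref{eq:bellman} than $d=2$.

By induction each $V_j$ is $1$-Lipschitz. Since $u\mapsto\Lambda(u)$ is continuous in $L^1$, the expectation in \eqref{eq:bellman} is jointly continuous in $(s,g,g',h)$. As $\cG$ is compact, a maximizer exists and can be chosen measurably in $s$. Put $s_k=1-\lambda+w\sum_{j\le k}X_j$. For every strategy,
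\[
\E\big[V_{T-k}(s_k)\mid Z_1,\dots,Z_{k-1}\big]\le V_{T-k+1}(s_{k-1}),
\]
with equality if the maximizer is used at step $k$. Iterating and using \eqref{eq:X} gives $\E(L^u-\lambda L^v)_+\le V_T(1-\lambda)$, with equality for the maximizing strategy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} ii]
Since $S$ has the same law under both data sets, $H_\lambda(P,Q)$ is at most the average over $S$ of $H_\lambda$ between the conditional laws. By Lemma~\ref{lem:decouple}, each of these equals $\E(L^u-\lambda L^v)_+$ for some strategy.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}
\begin{proof}[Proof of Theorem \ref{thm:compare} i]
Use the antipodal strategy, for which $u=2/\sigma$ and $v=1/\sigma$, in the first $T-1$ steps. Put $W=\sum_{k<T}(\Lambda_k(2/\sigma)-\lambda\Lambda_k(1/\sigma))$. Then
\[
H_\lambda(P,Q)=\frac1T\,\E\big(W+\Lambda_T(u_T)-\lambda\Lambda_T(v_T)\big)_+ .
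\]
Given the past, the variable in parentheses has mean $W+1-\lambda$, whatever the last triple is. Since $\Lambda(2/\sigma)=e^{-1/\sigma^2}\Lambda(1/\sigma)^2$, the variable $\Lambda(2/\sigma)-\lambda\Lambda(1/\sigma)$ is unbounded above and is at least $-c_0$, where $c_0=\lambda^2e^{1/\sigma^2}/4$. In particular, the event $F=\{W>c_0\}$ has positive probability.

On $F$, the antipodal last step makes the variable in parentheses positive, so its positive part has conditional mean $W+1-\lambda$. Use instead the triple $(-1,0,-1)$ on $F$, and keep the antipodal triple off $F$. On $F$ the variable becomes $W+1-\lambda\Lambda_T(1/\sigma)$, which is negative with positive probability. Its positive part therefore has conditional mean strictly above $W+1-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare} ii]
Form a data set of $n+1$ records, containing the $n-1$ common records and both $x$ and $x'$. Add one idle position $*$, and let $\overline P$ be the law of the output under the same queries.

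Apply the construction of Lemma~\ref{lem:decouple} to this data set, with $x$ as the target. Step (1) is a uniform shuffle of the data set containing $x'$ on the original $n$ positions. If steps (2) and (3) are omitted, the output therefore has law $Q$, and given $S$ the variables $Z_k$ have law $R$. If they are performed, the output has law $\overline P$, and given $S$ the $Z_k$ have density $L^u$ with $w=b/(n+1)\le1/T$ and $|u_k|\le2/\sigma$. Averaging over $S$ and using Lemma~\ref{lem:convex}, we obtain
\[
\max\{H_\lambda(\overline P,Q),H_\lambda(Q,\overline P)\}\le\dal(\eps).
\]
Taking $x'$ as the target gives the same bound with $P$ in place of $Q$, and with the same $\overline P$. For every event $A$, it follows that
\[
P(A)\le\lambda\overline P(A)+\dal(\eps)\le\lambda^2Q(A)+(1+\lambda)\dal(\eps).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}
Put $\mu_1=\sqrt{I(\sigma)/T}$, so that $\theta T^{-1/2}\le\mu_1\le T^{-1/2+o(1)}$. Throughout, $C$ denotes an absolute constant that may change from line to line. It suffices to prove the theorem for small fixed $\eta$, with $1\pm C\eta$ in place of $1\pm\eta$. We first treat one epoch.

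\begin{lemma}\label{lem:one}
Let $M=1$, and let $(P^\circ,Q^\circ)$ be the pair given by the antipodal strategy. For all $\eps\ge0$,
\begin{enumerate}[label=(\alph*)]
\item $\min\{H_\lambda(P^\circ,Q^\circ),H_\lambda(Q^\circ,P^\circ)\}\ge G((1-C\eta)\mu_1,\eps)-O(T^{-\infty})$;
\item $\delta(\eps)\le G((1+C\eta)\mu_1,\eps)+O(T^{-\infty})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
For two pairs of laws, write $\mathsf P\preceq\mathsf P'$ if $H_\lambda(\mathsf P)\le H_\lambda(\mathsf P')$ for all $\lambda\ge1$, and the same holds with both pairs reversed. We use the composition theorem \citep{drs,zhu}: if an output is generated in $M$ stages, and for every history the pair of conditional laws of the next stage is $\preceq\mathsf P'$, then the pair of laws of the whole output is $\preceq(\mathsf P')^{\otimes M}$.

Let $\mathsf G_s=(\mathcal N(s,1),\mathcal N(0,1))$. Let $\mathsf R_\beta$ be the pair that reveals the hypothesis with probability $\beta$ and otherwise reveals nothing. Then $H_\lambda(\mathsf P\otimes\mathsf R_\beta)=\beta+(1-\beta)H_\lambda(\mathsf P)$. All profiles in Lemma~\ref{lem:one} are below $1/2$ for large $T$. So for some $\beta=O(T^{-\infty})$, every one-epoch pair $\mathsf P$ satisfies
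\[
\mathsf P\preceq\mathsf G_{(1+C\eta)\mu_1}\otimes\mathsf R_\beta,\qquad\text{and}\qquad
\mathsf G_{(1-C\eta)\mu_1}\preceq(P^\circ,Q^\circ)\otimes\mathsf R_\beta .
\]
Given the earlier outputs, each epoch is a one-epoch instance of \eqref{eq:model}. Under the antipodal strategy the epochs are independent. Compose each of the two relations $M$ times. The pair $\mathsf G_s^{\otimes M}$ is equivalent to $\mathsf G_{s\sqrt M}$, and $\mathsf R_\beta^{\otimes M}$ is equivalent to $\mathsf R_{\beta'}$ with $\beta'\le M\beta=O(T^{-\infty})$. The second relation gives part i, and the first gives part ii.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Put $t=\lambda-1$. At $t=\eta$ both Gaussian profiles in the statement are $O(T^{-\infty})$, and all profiles decrease in $\eps$. We may therefore assume $0\le t\le\eta$. Write
\[
X_k=\big(\Lambda_k(u_k)-\Lambda_k(v_k)\big)-t\big(\Lambda_k(v_k)-1\big).
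\]
By Lemma~\ref{lem:moments}, for every strategy and each fixed $p$,
\begin{equation}\label{eq:Xmom}
\E[X_k^2\mid Z_1,\dots,Z_{k-1}]\le(1+2\eta)^2I(\sigma),\qquad \|X_k\|_p\le\theta T^{o(1)} .
\end{equation}
For the antipodal strategy, in either order, the conditional variance is also at least $(1-2\eta)^2I(\sigma)$. Apply Lemma~\ref{lem:mart} to $D_k=wX_k$ in \eqref{eq:X}, and then Lemma~\ref{lem:psi}(b). This proves (a). Together with Theorem~\ref{thm:exact} it also proves (b) when $r\ge1$.

It remains to prove (b) for $r=0$. There is no idle position now, so we hide the displaced record among the first $m=\lfloor T^{1/4}\rfloor$ batches.

\medskip\noindent\emph{Conditioning.} Fill batches $m+1,\dots,T$ with non-target records, uniformly without replacement, and draw $\iota$ uniformly from $\{1,\dots,b\}$. Call this information $S$. Let $B$ be the set of the $mb-1$ unused non-target records, and let $y_k$ be the $\iota$th record of batch $k>m$. For each $k>m$, with probability $1/T$, the target replaces $y_k$ and $B\cup\{y_k\}$ is shuffled uniformly on the first $m$ batches. With the remaining probability $m/T$, the set $B$ and the target are shuffled on these batches. The position of the target is uniform, and the law of the permutation is invariant under relabelling the other records. Hence the permutation is uniform, and it suffices to bound $H_\lambda$ given $S$.

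For $y\in\mathcal U=\{x,x',y_{m+1},\dots,y_T\}$, let $f_y>0$ be the density of $(Y_1,\dots,Y_m)$ when $B\cup\{y\}$ is shuffled on the first $m$ batches. We use $f_y$ for the corresponding law as well. For $k>m$ define $Z_k,u_k,v_k$ as in Lemma~\ref{lem:decouple}. With respect to Lebesgue measure for $(Y_1,\dots,Y_m)$ and $R$ for $(Z_k)_{k>m}$, the two conditional laws have densities
\[
p_1=\frac mTf_x+\frac1T\sum_{k>m}f_{y_k}\Lambda_k(u_k),\qquad
p_0=\frac mTf_{x'}+\frac1T\sum_{k>m}f_{y_k}\Lambda_k(v_k).
\]
Let $\bar f=(mf_{x'}+\sum_{k>m}f_{y_k})/T$, which is a probability density. Then
\begin{equation}\label{eq:split}
p_1-\lambda p_0=\bar f\Big(\sum_{k>m}w_kX_k+c-t\Big),\qquad w_k=\frac{f_{y_k}}{T\bar f},\qquad c=\frac{m(f_x-f_{x'})}{T\bar f}.
\end{equation}

\noindent\emph{Truncation.} Put $\gamma=\eta\theta/8$ and
\[
\Gamma=\big\{f_y\le e^{8\gamma}f_{y'}\text{ for all }y,y'\in\mathcal U\big\}.
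\]
We claim that $\max_yf_y(\Gamma^c)=O(T^{-\infty})$. Let $\bL$ be the average of $m$ independent copies of $\Lambda(2/\sigma)$. Lemma~\ref{lem:moments}(c) and the Marcinkiewicz--Zygmund inequality give $\|\bL-1\|_p\le\theta T^{-1/8+o(1)}$ for each fixed $p\ge2$. Both $(\bL-e^\gamma)_+$ and $(1-e^\gamma\bL)_+$ are at most
\[
2\big(|\bL-1|-\gamma/2\big)_+\le2(\gamma/2)^{1-p}|\bL-1|^p .
\]
The laws $f_y$ and $f_{y'}$ come from replacement neighbours with $m$ batches. As $p$ is arbitrary, Theorem~\ref{thm:compare}\,ii gives $H_{e^{2\gamma}}(f_y,f_{y'})=\gamma\,O(T^{-\infty})$. For $F=\{f_y>e^{4\gamma}f_{y'}\}$ we deduce
\[
f_{y'}(F)\le f_y(F)\le\frac{H_{e^{2\gamma}}(f_y,f_{y'})}{1-e^{-2\gamma}}=O(T^{-\infty}).
\]
Use this for both orders of $y,y'$ and take a union bound over $y'$. Under $f_y$, with probability $1-O(T^{-\infty})$ we have $|\log(f_{y'}/f_y)|\le4\gamma$ for all $y'\in\mathcal U$. This event is contained in $\Gamma$, which proves the claim.

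\medskip\noindent\emph{Conclusion.} The integral of $(p_1-\lambda p_0)_+$ over $\Gamma^c$ is at most that of $p_1$, which is at most $\max_yf_y(\Gamma^c)=O(T^{-\infty})$. On $\Gamma$ we have $w_k\le e^\eta/T$ and $|c|\le2m\theta/T=o(\mu_1)$. Fix $(Y_1,\dots,Y_m)\in\Gamma$. Then $w_k$ and $c$ are constants and \eqref{eq:Xmom} holds for $k>m$. Lemma~\ref{lem:mart}(a), with $D_k=w_kX_k$ for $k>m$ and $D_k=0$ otherwise, gives
\[
\E\Big(\sum_{k>m}w_kX_k+c-t\Big)_+\le\Psi\big((1+C\eta)\mu_1,\,t-|c|\big)+O(T^{-\infty}).
\]
By Lemma~\ref{lem:psi}, the right side is at most $G((1+C\eta)\mu_1,\eps)+O(T^{-\infty})$ for a larger $C$. Integrating against $\bar f$ in \eqref{eq:split} proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}
Note that $2/\sigma_*=\sqrt{2\rho^*(\alpha)\log N}$ and $M=N^{1-\alpha+o(1)}$. The next lemma is the truncated second moment computation of \citet{ingster} and \citet{mms}, adapted to one signal per epoch.

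\begin{lemma}\label{lem:trunc}
If $\Delta=\sqrt{2\rho\log N}$ with $0<\rho<\rho^*(\alpha)$ fixed, then $\E|\bL_\Delta-1|\to0$.
\end{lemma}

\begin{proof}
Let $\zeta=\sqrt{2\log N}$, and obtain $\tilde L\le\bL_\Delta$ by multiplying the $k$th summand in $\bL_\Delta$ by $\mathbf 1\{Z_k\le\zeta\}$. Since $\E|\bL_\Delta-1|\le1-\E\tilde L+\|\tilde L-1\|_2$, it suffices to show $\E\tilde L\to1$ and $\E\tilde L^2\le1+o(1)$. We always have $\rho^*(\alpha)\le(1-\sqrt{1-\alpha})^2$, so $\rho<1$ and
\begin{equation}\label{eq:exponent}
1-\alpha-(1-\sqrt\rho)^2<0 .
\end{equation}
Therefore
\[
1-\E\tilde L=1-\Phi(\zeta-\Delta)^M\le M\bPhi(\zeta-\Delta)\le N^{1-\alpha-(1-\sqrt\rho)^2+o(1)}\to0 .
\]
Separating the diagonal terms within each epoch gives
\[
\E\tilde L^2\le\Big(1+\frac1Te^{\Delta^2}\Phi(\zeta-2\Delta)\Big)^M\le\exp\Big(N^{1-2\alpha+2\rho+o(1)}\,\Phi(\zeta-2\Delta)\Big).
\]
If $\rho\le1/4$, then $\rho<\alpha-1/2$ and the right side tends to one. If $\rho>1/4$, then $\Phi(\zeta-2\Delta)\le N^{-(2\sqrt\rho-1)^2}$. The total power of $N$ is then $2[1-\alpha-(1-\sqrt\rho)^2]+o(1)$, which is negative by \eqref{eq:exponent}.
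\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse} i]
Use the constant triple $(1,0,-1)$, which is allowed under both adjacencies. Selected steps have mean $\Delta=2/\sigma$ under $P$ and $\Delta/2$ under $Q$. Adding independent noise to the $Z_k$ and rescaling lowers $\Delta$ and cannot increase $H_\lambda$. We may thus assume $\Delta=\sqrt{2\rho\log N}$ with $\rho^*(\alpha)<\rho<4\rho^*(\alpha)$, where also $\rho<1$ if $\alpha<1$, and $\rho<1/4$ if $\alpha<3/4$. By Lemmas~\ref{lem:convex} and~\ref{lem:trunc}, applied with $\rho/4$, the total variation distance between $Q$ and $R$ tends to zero. It remains to find an asymptotically powerful test of $R$ against $P$.

An epoch has no selected step with probability $r/n\le1/(T+1)$. By Markov's inequality, the number $M'$ of selected steps is at least $M/2$ with probability tending to one. Condition on such a selection. If $\alpha=1$, then $\rho>1$. The Maximum Test then has type I error at most $N\bPhi(\sqrt{2\log N})\to0$ and type II error at most $\Phi(\sqrt{2\log N}-\Delta)\to0$.

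If $\alpha<1$, we use the Higher Criticism Test with $t=\sqrt{2q\log N}$ and $q=\min(1,4\rho)$. Under $R$, the statistic $HC(t)$ has mean zero and variance at most $N^{1-q}$. Under $P$ it has conditional mean
\[
\nu=M'\big(\bPhi(t-\Delta)-\bPhi(t)\big)=N^{\kappa+o(1)},\qquad\kappa=1-\alpha-(\sqrt q-\sqrt\rho)^2,
\]
and conditional variance at most $N^{1-q}+\nu$. We have $\kappa>(1-q)/2\ge0$. Indeed, for $\alpha<3/4$ we have $q=4\rho$ and the inequality reads $\rho>\alpha-1/2$. For $\alpha\ge3/4$ we have $q=1$ and it reads $1-\sqrt\rho<\sqrt{1-\alpha}$. Choose $\kappa'\in((1-q)/2,\kappa)$ and reject when $HC(t)>N^{\kappa'}$. Both errors tend to zero by Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse} ii]
For some fixed $\rho\in(0,\rho^*(\alpha))$ and all large $T$, we have $2/\sigma\le\Delta:=\sqrt{2\rho\log N}$. Theorem~\ref{thm:compare}\,ii and Lemmas~\ref{lem:convex} and~\ref{lem:trunc} give
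\[
\delta(0)\le2\dal(0)=\E|\bL_{2/\sigma}-1|\le\E|\bL_\Delta-1|\to0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Abadi et al.(2016)]{abadi} Abadi, M., Chu, A., Goodfellow, I., McMahan, H.~B., Mironov, I., Talwar, K. and Zhang, L. (2016). Deep learning with differential privacy. \emph{ACM CCS}.
\bibitem[Balle et al.(2019)]{blanket} Balle, B., Bell, J., Gasc\'on, A. and Nissim, K. (2019). The privacy blanket of the shuffle model. \emph{CRYPTO}.
\bibitem[Balle et al.(2020)]{checkin} Balle, B., Kairouz, P., McMahan, H.~B., Thakkar, O. and Thakurta, A. (2020). Privacy amplification via random check-ins. \emph{NeurIPS}.
\bibitem[Bu et al.(2020)]{bu} Bu, Z., Dong, J., Long, Q. and Su, W.~J. (2020). Deep learning with Gaussian differential privacy. \emph{Harvard Data Science Review} \textbf{2}.
\bibitem[Chua et al.(2024a)]{chua1} Chua, L., Ghazi, B., Kamath, P., Kumar, R., Manurangsi, P., Sinha, A. and Zhang, C. (2024a). How private are DP-SGD implementations? \emph{ICML}.
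\bibitem[Chua et al.(2024b)]{chua2} Chua, L., Ghazi, B., Kamath, P., Kumar, R., Manurangsi, P., Sinha, A. and Zhang, C. (2024b). Scalable DP-SGD: shuffling vs.\ Poisson subsampling. \emph{NeurIPS}.
\bibitem[Chua et al.(2025)]{chua3} Chua, L., Ghazi, B., Harrison, C. et al. (2025). Balls-and-bins sampling for DP-SGD. \emph{AISTATS}.
\bibitem[Dong, Roth and Su(2022)]{drs} Dong, J., Roth, A. and Su, W.~J. (2022). Gaussian differential privacy. \emph{J. R. Stat. Soc. Ser. B} \textbf{84} 3--37.
\bibitem[Donoho and Jin(2004)]{dj} Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} \textbf{32} 962--994.
\bibitem[Erlingsson et al.(2019)]{erlingsson} Erlingsson, \'U., Feldman, V., Mironov, I., Raghunathan, A., Talwar, K. and Thakurta, A. (2019). Amplification by shuffling: from local to central differential privacy via anonymity. \emph{SODA}.
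\bibitem[Ertan and van Dijk(2026)]{ertan} Ertan, M.~B. and van Dijk, M. (2026). Fundamental limitations of favorable privacy-utility guarantees for DP-SGD. Preprint.
\bibitem[Feldman, McMillan and Talwar(2021)]{fmt} Feldman, V., McMillan, A. and Talwar, K. (2021). Hiding among the clones: a simple and nearly optimal analysis of privacy amplification by shuffling. \emph{FOCS}.
\bibitem[Feldman and Shenfeld(2025)]{fs} Feldman, V. and Shenfeld, M. (2025). Privacy amplification by random allocation. Preprint.
\bibitem[Hall and Heyde(1980)]{hh} Hall, P. and Heyde, C.~C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem[Han and Niles-Weed(2024)]{han} Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. Preprint.
\bibitem[Ingster(1997)]{ingster} Ingster, Yu.~I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} \textbf{6} 47--69.
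\bibitem[Mukherjee, Mukherjee and Sen(2018)]{mms} Mukherjee, R., Mukherjee, S. and Sen, S. (2018). Detection thresholds for the $\beta$-model on sparse graphs. \emph{Ann. Statist.} \textbf{46} 1288--1317. arXiv:1608.01801.
\bibitem[Takagi and Liew(2026)]{takagi} Takagi, S. and Liew, S.~P. (2026). Analysis of shuffling beyond pure local differential privacy. Preprint.
\bibitem[Zhu, Dong and Wang(2022)]{zhu} Zhu, Y., Dong, J. and Wang, Y.-X. (2022). Optimal accounting of differential privacy via characteristic function. \emph{AISTATS}.
\end{thebibliography}

\appendix
\section{Proofs of the Lognormal Lemmas}
\subsection{Proof of Lemma \ref{lem:convex}}
Let $\Lambda_1',\dots,\Lambda_N'$ be independent copies of $e^{\Delta Z-\Delta^2/2}$, independent of all $Z_k$. In \eqref{eq:L}, replace $\Lambda_k(u_k)$ by $\Lambda'_k$ for $k=N,N-1,\dots,1$ in turn. At step $k$, condition on $Z_1,\dots,Z_{k-1}$ and $\Lambda'_{k+1},\dots,\Lambda'_N$. The product is then a fixed affine function of $\Lambda_k(u_k)$. Moreover, $\Lambda_k'$ has the law of $\Lambda_k(u_k)$ times an independent lognormal variable of mean one and logarithmic variance $\Delta^2-|u_k|^2$. By Jensen's inequality, the replacement does not decrease the expectation of $\varphi$.

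After all replacements the factors are independent. Each has the form $1-wT+wTA$, where $A$ is an average of $T$ of the $\Lambda'_k$. For convex $\chi$,
\[
\E\chi(1-wT+wTA)\le(1-wT)\chi(1)+wT\,\E\chi(A)\le\E\chi(A).
\]
Applying this to one factor at a time completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:moments}}
(a) Since $\E\Lambda(u)\Lambda(v)=e^{\langle u,v\rangle}$,
\[
\E(\Lambda(u)-\Lambda(v))^2=\sum_{j\ge1}\frac{|u^{\otimes j}-v^{\otimes j}|^2}{j!}.
\]
In the zero-out case we may assume $g'=0$. Then $u=v+g/\sigma$ is a sum of two vectors of norm at most $1/\sigma$. Expanding $u^{\otimes j}$ gives $|u^{\otimes j}-v^{\otimes j}|\le(2^j-1)\sigma^{-j}$, and summing the series gives $I(\sigma)$.

In the replacement case put $a=(g-h)/2$ and $a'=(g'-h)/2$, so that $|a|$, $|a'|$ and $|a-a'|$ are at most one. It suffices to show $|a^{\otimes j}-a'^{\otimes j}|\le1$. If $\langle a,a'\rangle\le0$, then
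\[
|a^{\otimes j}-a'^{\otimes j}|^2\le|a|^2+|a'|^2+2|\langle a,a'\rangle|=|a-a'|^2\le1 .
\]
If $\langle a,a'\rangle>0$, we claim there is a vector $z$ with $|z|\le1$, $|a|^2\le\langle a,z\rangle$ and $|a'|^2\le\langle a',z\rangle$. When $|a+a'|\le1$, take $z=a+a'$. Otherwise take a unit vector $z$ on the segment from $-h$ to $a+a'$. Both endpoints are within distance one of $2a$ and of $2a'$, hence so is $z$, and this is the claim. Raising the two inequalities to the power $j$ shows that $a^{\otimes j}$ and $a'^{\otimes j}$ lie in the ball with diameter $[0,z^{\otimes j}]$. Their distance is therefore at most one. In both cases equality for the antipodal triple is immediate.

(b) The term $j=1$ of the series for $I(\sigma)$ gives $I(\sigma)\ge\sigma^{-2}\ge\theta^2$. Each variance is at most $e^{4/\sigma^2}-1$. This is at most $4I(\sigma)$, because $2^j\le2(2^j-1)$ for $j\ge1$.

(c) Use $|e^y-1|\le|y|(1+e^y)$ and the Cauchy--Schwarz inequality to get
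\[
\|\Lambda(z)-1\|_p\le\big(C_p|z|+|z|^2/2\big)\big(1+e^{p|z|^2}\big).
\]
For $|z|\le2/\sigma$ and $\sigma^{-2}=o(\log T)$, the right side is at most $\theta T^{o(1)}$.\qed

\section{Technical Lemmas for the Gaussian Limit}
\subsection{Proof of Lemma \ref{lem:mart}}
We use the Skorokhod embedding for martingales \citep[Theorem A.1]{hh}. It provides a Brownian motion $W$ and stopping times $0=\tau_0\le\tau_1\le\dots\le\tau_T$ such that the increments $W(\tau_k)-W(\tau_{k-1})$ have the joint law of the $D_k$. Given the past, $\tau_k-\tau_{k-1}$ has mean $\E[D_k^2\mid D_1,\dots,D_{k-1}]$. Also $\E(\tau_k-\tau_{k-1})^p\le C_p\E|D_k|^{2p}$ for $p\ge1$.

Let $\tau=\tau_T$, and let $A$ be the sum of these conditional means. By Burkholder's inequality, for each fixed $p\ge2$,
\begin{equation}\label{eq:tau}
\|\tau-A\|_p\le C_p\sqrt T\,\max_k\|D_k\|_{2p}^2\le s^2T^{-1/2+o(1)} .
\end{equation}
In case (a) we have $A\le s^2$. With $a=(1+\eta)^2s^2$, \eqref{eq:tau} gives $\E(\tau-a)_+\le\E|\tau-A|^p/(a-s^2)^{p-1}$ for every $p$, so that $\E(\tau-a)_+=O(T^{-\infty})$. Since $(W-t)_+$ is a submartingale,
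\[
\E(W(\tau)-t)_+\le\E(W(\tau\wedge a)-t)_++\|W(\tau)-W(\tau\wedge a)\|_2\le\Psi(\sqrt a,t)+\sqrt{\E(\tau-a)_+}.
\]
In case (b) we have $A\ge s^2$. With $a=(1-\eta)^2s^2$, the same argument gives $\E(a-\tau)_+=O(T^{-\infty})$. As $\E\tau<\infty$, optional stopping gives
\[
\E(W(\tau)-t)_+\ge\E(W(\tau\wedge a)-t)_+\ge\Psi(\sqrt a,t)-\sqrt{\E(a-\tau)_+}.
\]
This proves both parts.\qed

\subsection{Proof of Lemma \ref{lem:psi}}
(a) For $y\in[0,c]$, the derivative of $y\mapsto\Psi(s+4y,\,t-c+y)$ is $4\phi(z)-\bPhi(z)$, where $z=(t-c+y)/(s+4y)\ge-1$. The ratio $\bPhi/\phi$ is decreasing and is below $3.5$ at $-1$. Hence the derivative is positive.

(b) Put $c=2s^2\log^2T=o(s)$. For large $T$, on the event $\{|Z|\le\log T\}$ we have $|e^{sZ-s^2/2}-1-sZ|\le c$. The complement of this event contributes $O(T^{-\infty})$ to each expectation. Therefore
\[
\Psi(s,t+c)-O(T^{-\infty})\le G(s,\eps)\le\Psi(s,t-c)+O(T^{-\infty}).
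\]
By (a), $\Psi(s,t-c)\le\Psi(s+4c,t)$ and $\Psi(s,t+c)\ge\Psi(s-4c,t)$. Since $\Psi$ increases in its first argument and $4c\le\eta s$ for large $T$, the claim follows.\qed

\end{document}
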